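\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{On the universality of rings of invariants of the two-dimensional vector group}
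\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field and let $A$ be any ring occurring in Zariski's general form of Hilbert's fourteenth problem, for instance the ring of regular functions on a normal variety. We show that $A$ is a homomorphic image of the ring of invariants of a linear representation of $\Ga^2$. In characteristic zero, $\Ga^2$ can be replaced by a given linear algebraic group if and only if its unipotent radical has dimension at least two. We also obtain $A$ from a locally trivial $\Ga$-action on an affine space, and we construct a linear representation whose ring of invariants is not catenary. The proofs rest on a criterion for finite generation of algebras patched over a two-dimensional regular ring.
\end{abstract}

\section{Introduction}

Let $k$ be a field, $Y$ a normal variety over $k$ and $L$ a field with $k\subseteq L\subseteq k(Y)$. We call $A=L\cap\Gamma(Y,\cO_Y)$ a {\it Hilbert--Zariski algebra}. Rings of invariants of normal affine domains, section rings of divisors on normal varieties and, more generally, multi-section rings are of this form. Zariski \cite{Z} asked, for affine $Y$, whether $A$ is finitely generated, and Rees \cite{R} used an elliptic curve to show that it need not be.

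The example of Rees left open Hilbert's original problem, whose central case is the ring of invariants $k[V]^G$ of a linear representation. Nagata \cite{N} settled that case by a separate construction. Most later linear counterexamples, such as those of Mukai \cite{Mu} and Totaro \cite{To} for $\Ga^3$, come from identifying a particular ring of invariants with the Cox ring of a particular rational variety. For the two smallest vector groups the following is now known.

\begin{thm}\label{known}
\begin{enumerate}
\item[\rm(1)] {\rm(Weitzenb\"ock \cite{We}; Bunnett \cite{B} in positive characteristic.)} The ring $k[V]^{\Ga}$ is finitely generated for every representation $V$ of $\Ga$.
\item[\rm(2)] {\rm(Tevelev \cite[Theorem 1.1]{T}.)} There is a complex representation of $\Ga^2$ of dimension seven whose ring of invariants is not finitely generated.
\end{enumerate}
\end{thm}

A second line of work seeks to deduce finite generation from conditions on fibres in codimension one. Over a base of dimension two, Dutta, Gupta and Onoda proved the following (\cite[Theorem 3.6]{DGO}).

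\begin{thm}\label{dgo}
Let $R$ be a complete Noetherian local domain of dimension two with algebraically closed or real closed residue field. Let $B\supseteq R$ be a Krull domain of transcendence degree one such that $B[\pi^{-1}]$ is finitely generated over $R$ for a nonzero non-unit $\pi\in R$. Assume that each minimal prime $P$ of $\pi B$ contracts to a prime of height one, and that $B/P$ is transcendental over $R/(P\cap R)$. Then $B$ is finitely generated over $R$ if and only if it is Noetherian.
\end{thm}

These results do not say how complicated the rings can become when finite generation fails. One would expect linear invariants of a small group, or algebras with polynomial fibres in codimension one, to be far simpler than the rings attached to arbitrary varieties. We therefore ask:

\begin{Q}\label{q}
{\rm How much of Zariski's general problem is already present in the linear representations of a fixed group? How much of it is present in flat subalgebras of polynomial rings over a two-dimensional regular ring, if all fibres in codimension one are polynomial rings?}
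\end{Q}

We show that, up to homomorphic images, all of it is present in both. Our main result is the following (Theorem \ref{main}).

\medskip

\noi
{\bf Theorem I.} {\it Let $A$ be a Hilbert--Zariski algebra over an arbitrary field $k$. Then there exist a linear representation $V$ of $\Ga^2$, defined over the prime field, and a surjective $k$-algebra homomorphism $k[V]^{\Ga^2}\to A$.}

\medskip

Thus every counterexample to Zariski's problem, including that of Rees, yields a linear counterexample for $\Ga^2$. More generally, a property of $k$-algebras which passes to homomorphic images holds for all Hilbert--Zariski algebras as soon as it holds for the linear invariants of $\Ga^2$. By Theorem \ref{known}(1), the group cannot be replaced by $\Ga$. In characteristic zero, no group lies between these two extremes (Corollary \ref{dich}).

\medskip

\noi
{\bf Theorem II.} {\it Let $G$ be a linear algebraic group over a field $k$ of characteristic zero. If the unipotent radical of $G$ has dimension at most one, then $k[V]^G$ is finitely generated for every representation $V$. Otherwise, every Hilbert--Zariski algebra over $k$ is a homomorphic image of $k[V]^G$ for some representation $V$.}

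\medskip

The first assertion of Theorem II is classical. The second part of Question \ref{q} has a similar answer (Theorem \ref{patch}).

\medskip

\noi
{\bf Theorem III.} {\it Let $A$ be a Hilbert--Zariski algebra over a field $k$ and let $R=k[f,g]$ be a polynomial ring in two variables. Then $A$ is a homomorphic image of a faithfully flat $R$-subalgebra $B$ of some $R^{[n+1]}$ such that $B_f=R_f^{[n]}$ and $B_g=R_g^{[n]}$. Moreover, $B$ is the ring of invariants of a triangular, locally trivial $\Ga$-action on $R^{[n+1]}$.}

\medskip

The closest earlier result known to us is Winkelmann's theorem \cite{W2} that every Hilbert--Zariski algebra is the ring of invariants of a $\Ga$-action on some normal affine variety. That variety is built from the given algebra and is in general not an affine space. On affine spaces, Cox rings of certain blow-ups of projective space were realised as rings of invariants by Mukai \cite{Mu} and by Doran and Giansiracusa \cite{DG}. Our statements are in the spirit of Vakil's ``Murphy's law'' \cite{V}.

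We do not compute any of the rings $k[V]^G$. We write $A$, up to a homomorphic image, as $C_u\cap C_v$ with $C$ finitely generated. We then show that a homomorphism $B\to A$ from a suitable ring is surjective, apart from finitely many generators, once the equations of $C$ can be solved in $B$ to one fixed order (Theorem \ref{crit}). This leaves finitely many congruences to be imposed by a linear action, and we impose them using moduli of binary forms. Three ingredients are borrowed. The approximation argument is adapted from Elkik \cite{E}. The action in Theorem III enlarges Winkelmann's action on $\bA^5$ \cite{W1}. The passage from homogeneous vector bundles to representations is the transfer principle \cite{G}, which is used for related purposes in \cite{A} and \cite{B}.

Section 2 reduces Hilbert--Zariski algebras to a standard form. Section 3 contains the criterion for finite generation and the proofs of Theorems III, I and II, in that order. In Section 4 we give examples, including a non-catenary ring of invariants. The approximation result is proved in the Appendix.

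\section{Preliminaries}

All rings are commutative with unity. We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$, and $B_f$ for $B[f^{-1}]$. Varieties are integral. Representations are rational and finite-dimensional. Actions and invariants are understood in the sense of group schemes, so that taking invariants commutes with extension of the ground field.

We shall use the following result of Winkelmann \cite[Theorem 2]{W2}, which for affine $Y$ goes back to Nagata \cite[Chapter V]{N2}.

\begin{thm}\label{wink}
Every Hilbert--Zariski algebra over $k$ is the ring of regular functions on a nonempty open subset of $\Spec D$, for some normal affine $k$-domain $D$.
\end{thm}

\noi
{\bf Definition.} Two nonzero elements $f,g$ of an integral domain $B$ form a {\it patching pair} if $B=B_f\cap B_g$.

\begin{lem}\label{pair}
Let $f,g$ be a patching pair in $B$. Then the following statements hold.
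\begin{enumerate}
\item[\rm(1)] If $f^ib=g^jb'$ with $b,b'\in B$, then $b=g^jb''$ and $b'=f^ib''$ for some $b''\in B$.
\item[\rm(2)] If $z$ is a binary form of degree $d$ over $B$ and $z(f,g)\in(f,g)^{d+1}$, then the coefficients of $z$ lie in $(f,g)$.
\item[\rm(3)] The pair remains a patching pair in every localisation and every polynomial extension of $B$. Any two nonzero elements generating an ideal with the same radical as $(f,g)$ form a patching pair.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $b''=b/g^j=b'/f^i$. By (1), either $(f,g)=B$ or $f,g$ is a regular sequence, so (2) follows from \cite[Theorem 16.2]{M}. The first part of (3) follows from flatness. The second holds because $B_f\cap B_g$ consists of the fractions which are multiplied into $B$ by a power of $(f,g)$.
\end{proof}

\noi
{\bf Definition.} A $k$-algebra $A$ is {\it standard} if $A=C_u\cap C_v$, where $C$ is an affine $k$-domain containing a polynomial ring $k[u,v]$, and both $C_u$ and $C_v$ are smooth over $k[u,v]$. In this case $A_u=C_u$ and $A_v=C_v$, so that $u,v$ is a patching pair in $A$.

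\begin{lem}\label{std}
Let $A$ be a Hilbert--Zariski algebra over $k$ and let $k_0$ be the prime field of $k$. Then $A$ is a homomorphic image of $A'\otimes_{k_0}k$ for some standard $k_0$-algebra $A'$.
\end{lem}
\begin{proof}
Write $A=\Gamma(\Omega,\cO)$ with $\Omega\subseteq\Spec D$ as in Theorem \ref{wink}. Let $J$ be the ideal of the complement in $\Spec D$ of the regular locus of $\Omega$. Choose $0\ne f\in J$. By prime avoidance, choose $0\ne g\in J$ outside the finitely many height one primes which belong to $\Omega$ and contain $f$. Then $\Spec D_f\cup\Spec D_g$ lies in $\Omega$ and contains all its points of codimension one. Hence
\begin{equation}\label{two}
A=D_f\cap D_g,\quad\text{with $D_f$ and $D_g$ regular.}
\end{equation}

We next descend to $k_0$. We have $D=D_1\otimes_{k_1}k$ for a finitely generated subfield $k_1$ of $k$ and an affine $k_1$-algebra $D_1$ containing $f$ and $g$. By faithful flatness, $D_1$ is a normal domain. Choose an affine $k_0$-domain $T$ with field of fractions $k_1$, and a normal finitely generated $T$-subalgebra $D_0$ of $D_1$ such that $f,g\in D_0$ and $D_0\otimes_Tk_1=D_1$. Set $A_0=(D_0)_f\cap(D_0)_g$. As $k$ is flat over $T$, we get $A=A_0\otimes_Tk$, which is a homomorphic image of $A_0\otimes_{k_0}k$. Since $A_0$ is a Hilbert--Zariski algebra over $k_0$, we may assume that $k=k_0$.

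Choose $f,g$ as in (\ref{two}). Now $k$ is perfect, so $\Omega'=\Spec D_f\cup\Spec D_g$ is smooth. Set $C=D\otimes_kk[\SL_2]$ and define $u,v\in C$ by $(u,v)^t=\gamma\,(f,g)^t$, where $\gamma$ is the universal matrix in $\SL_2$. Then
\[
\Spec C_u\cup\Spec C_v=\Omega'\times\SL_2 .
\]
Therefore $C_u\cap C_v=A\otimes_kk[\SL_2]$, which maps onto $A$. Locally on $\Omega'$, the vector $(f,g)^t$ is the first column of a matrix in $\SL_2$. Hence the map $\Omega'\times\SL_2\to\Omega'\times\bA^2$ given by $(u,v)$ is locally isomorphic to a base change of the smooth map $\SL_2\to\bA^2$ which takes the first column. Composing with the projection to $\bA^2$, we see that $C_u$ and $C_v$ are smooth over $\bA^2$. In particular $u$ and $v$ are algebraically independent.
\end{proof}

\section{Main Results}

We begin with the criterion on which all our constructions depend. For a standard algebra $A=C_u\cap C_v$, we fix a presentation $C=k[u,v][X_1,\dots,X_s]/I$ and an integer $N$ as in Proposition \ref{elkik} of the Appendix. We set
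\[
\overline C=C/(u^N,v^N)C,\qquad \overline A=A/(u^N,v^N)A .
\]
If $B$ is a domain and $\phi\colon B\to A$ is a homomorphism, then $B^\natural$ denotes the localisation of $B$ at the multiplicative set $\phi^{-1}(1)$. The map $\phi$ extends to $B^\natural$, and $\phi(B^\natural)=\phi(B)$.

\begin{thm}\label{crit}
Let $A$ be a standard $k$-algebra, $B$ a $k$-domain and $\phi\colon B\to A$ a $k$-algebra homomorphism. Let $f,g\in B$ satisfy $\phi(f)=u^N$ and $\phi(g)=v^N$. Suppose that the following conditions hold.
\begin{enumerate}
\item[\rm(I)] $f,g$ is a patching pair in $B^\natural$.
\item[\rm(II)] There is a $k$-algebra homomorphism $\psi\colon\overline C\to B^\natural/(f,g)$ whose composite with the map induced by $\phi$ is the natural map $\overline C\to\overline A$.
\end{enumerate}
Then $A$ is finitely generated over $\phi(B)$.
\end{thm}
\begin{proof}
We allow ourselves two operations: replacing $B$ by $B^\natural$, and adjoining to $B$ an indeterminate with a prescribed image in $A$. Each adds at most one generator to $\phi(B)$. It suffices to make $\phi$ surjective by finitely many of them. We first replace $B$ by $B^\natural$. By Lemma \ref{pair}(3), $f,g$ is a patching pair at every later stage. Throughout, $J$ denotes the kernel of the current map $\phi$.

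\smallskip

\noi
{\bf Step 1.} Let $x_i$ be the image of $X_i$ in $C$. Choose lifts $U,V,y_i\in B$ of $\psi(u),\psi(v),\psi(x_i)$. By (II), $\phi(U)=u+u^N\alpha+v^N\beta$ for some $\alpha,\beta\in A$. Adjoin indeterminates $w,w'$ with images $\alpha,\beta$, and replace $U$ by $U-fw-gw'$. Treating $V$ and the $y_i$ in the same way, we arrange that
\[
\phi(U)=u,\qquad \phi(V)=v,\qquad \phi(y_i)=x_i .
\]
Regard $B$ as a $k[u,v]$-algebra through $u\mapsto U$, $v\mapsto V$. Then $\phi$ is $k[u,v]$-linear. Let $F_1,\dots,F_l$ generate $I$. Since $\psi$ is defined on $\overline C$, the elements
\begin{equation}\label{els}
U^N-f,\quad V^N-g,\quad F_1(y),\ \dots,\ F_l(y)
\end{equation}
lie in $(f,g)B\cap J$.

\smallskip

\noi
{\bf Step 2.} Let $b=fb_1+gb_2$ belong to $J$. Then $u^N\phi(b_1)=-v^N\phi(b_2)$. By Lemma \ref{pair}(1) for $A$, there is $\alpha\in A$ with $\phi(b_1)=v^N\alpha$ and $\phi(b_2)=-u^N\alpha$. After adjoining an indeterminate $w$ with image $\alpha$, we have
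\[
b=f(b_1-gw)+g(b_2+fw)\in fJ+gJ .
\]
We do this for each element in (\ref{els}), and then replace $B$ by $B^\natural$.

Now $(U^N,V^N)$ is obtained from $(f,g)$ by a matrix congruent to the identity modulo $J$. Its determinant has image $1$, so the matrix is invertible. Hence $U,V$ is a patching pair, and
\[
F_j(y)\in fJ+gJ=U^NJ+V^NJ\qquad(1\le j\le l).
\]

\noi
{\bf Step 3.} Suppose that $b\in J$ and $Ub\in V^jJ$. Then $b=V^jb''$ with $b''\in B$ by Lemma \ref{pair}(1), and $b''\in J$ because $A$ is a domain. Thus $U$ is a nonzerodivisor on $J/V^jJ$. The same holds with $U$ and $V$ interchanged, so Proposition \ref{elkik} applies.

Let $\alpha\in A$. Write $\alpha=P_1(x)/u^M=P_2(x)/v^M$ with $P_1,P_2\in k[u,v][X]$. Then $v^MP_1-u^MP_2\in I$. By Proposition \ref{elkik}, there are $y'\equiv y\pmod J$ and $c_1,c_2\in J$ such that
\[
V^M\bigl(P_1(y')-c_1\bigr)=U^M\bigl(P_2(y')-c_2\bigr).
\]
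By Lemma \ref{pair}(1), $P_1(y')-c_1=U^Mb$ for some $b\in B$. Applying $\phi$, we get $P_1(x)=u^M\phi(b)$. Hence $\phi(b)=\alpha$, and $\phi$ is surjective.
\end{proof}

If non-linear actions are allowed, condition (II) is easy to arrange. Recall that a $\Ga$-action is {\it locally trivial} if the space is covered by stable affine open sets, each equivariantly isomorphic to a product $\Omega\times\Ga$.

\begin{thm}\label{patch}
Let $A$ be a Hilbert--Zariski algebra over $k$ and let $R=k[f,g]=k^{[2]}$. There is a triangular, locally trivial $\Ga$-action on some $R^{[n+1]}$, fixing $R$, whose ring of invariants $B$ has the following properties.
\begin{enumerate}
\item[\rm(1)] $B$ is faithfully flat over $R$, $B_f=R_f^{[n]}$ and $B_g=R_g^{[n]}$.
\item[\rm(2)] $A$ is a homomorphic image of $B$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{std} and extension of scalars, we may assume that $A=C_u\cap C_v$ is standard. Choose a surjection $k[x]=k[x_1,\dots,x_m]\to C$, and let $F_1,\dots,F_l$ generate the kernel of $k[x]\to\overline C$. Set
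\[
P=R[x,p,q,y_0,\dots,y_l],\qquad h=fq-gp,\qquad F_0=1-h .
\]
Let $t\in\Ga$ fix $R[x]$ and act by
\[
p\mapsto p+tf,\qquad q\mapsto q+tg,\qquad y_j\mapsto y_j+tF_j\quad(0\le j\le l).
\]
This is an action because $h$ is invariant. The invariants $f,g,F_0$ generate the unit ideal of $P$. On the corresponding open sets, $t$ acts by translation on $p/f$, $q/g$ and $y_0/F_0$ respectively. So the action is locally trivial.

\smallskip

(1) The elements $a_j=F_jq-gy_j$ and $b_j=fy_j-F_jp$ are invariant, and
\begin{equation}\label{force}
fa_j+gb_j=hF_j .
\end{equation}
The elements $x,h,b_0,\dots,b_l,p$ are coordinates of $P_f$ over $R_f$, and only $p$ is moved. Arguing similarly for $g$, we get
\[
B_f=R_f[x,h,b_0,\dots,b_l],\qquad B_g=R_g[x,h,a_0,\dots,a_l].
\]
Since $P=P_f\cap P_g$, we have $B=B_f\cap B_g$. Thus $B$ is torsion-free over $R$ and $g$ is a nonzerodivisor on $B/fB$, which gives flatness over the origin (\cite[Lemma 2.9]{DGO}). Flatness elsewhere is clear. It is faithful because $R$ is a retract of $B$.

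\smallskip

(2) For $j\ge1$, write the image of $F_j$ in $C$ as $u^N\alpha_j+v^N\beta_j$, and set $\alpha_0=\beta_0=0$. Send $x$ to its image in $C$, and send $f,g,h,a_j,b_j$ to $u^N,v^N,1,\alpha_j,\beta_j$. These values satisfy (\ref{force}). They therefore define maps $B_f\to A_u$ and $B_g\to A_v$ which agree on $B_{fg}$, and hence a map $\phi\colon B\to A$.

As $h$ is a unit of $B^\natural$, equation (\ref{force}) gives $F_j\in(f,g)B^\natural$. So both conditions of Theorem \ref{crit} hold, and $A$ is finitely generated over $\phi(B)$. Adjoining to $P$ finitely many fixed variables, we make $\phi$ surjective.
\end{proof}

For a linear action we cannot write down the polynomials $F_j$ directly. The next two lemmas replace them by bilinear equations which are invariant under $\GL_2$. Let $S_d$ be the space of forms of degree $d$ in two variables $\xi,\eta$, and let $\bP(S_d)$ be the space of lines in $S_d$.

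\begin{lem}\label{forms}
Let $m\ge1$. There exist an integer $d\ge3$, an injective affine-linear map $\zeta\colon\bA^m\to S_d$, a linear functional $\lambda$ on $S_d$ and a nonconstant binary form $\omega$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\lambda\circ\zeta=1$, and $\zeta(x)$ is coprime to $\omega$ for every geometric point $x$.
\item[\rm(2)] There are a $\GL_2$-stable locally closed subscheme $Y\subseteq\bP(S_d)$ and a $\GL_2$-invariant morphism $\pi\colon Y\to\bA^m$ of which $x\mapsto[\zeta(x)]$ is a section.
\end{enumerate}
\end{lem}
\begin{proof}
Choose non-associate irreducible forms $\omega$ and $\theta$, both coprime to $\xi\eta(\xi+\eta)$, with $\theta$ monic in $\xi$. Choose $j$ so that $e=j\deg\theta$ satisfies $e':=e-3-\deg\omega\ge m$. Set
\[
h_x=\theta^j+\xi\eta(\xi+\eta)\,\omega\sum_{i=1}^mx_i\,\xi^i\eta^{e'-i}.
\]
For every $x$, this form has degree $e$, is monic in $\xi$ and is coprime to $\xi\eta(\xi+\eta)\omega$. Choose distinct integers $a_1,a_2,a_3>e$ which are nonzero in $k$. Set $d=a_1+a_2+a_3+e$ and
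\[
\zeta(x)=\xi^{a_1}\eta^{a_2}(\xi+\eta)^{a_3}h_x .
\]
Then (1) holds if $\lambda$ is the coefficient of $\xi^{d-a_2}\eta^{a_2}$.

For (2), consider the proper equivariant morphism
\[
\kappa\colon\bP(S_1)^3\times\bP(S_e)\to\bP(S_d),\qquad(\ell_1,\ell_2,\ell_3,h)\mapsto\ell_1^{a_1}\ell_2^{a_2}\ell_3^{a_3}h .
\]
Let $\Omega$ be the open set where $\ell_1,\ell_2,\ell_3,h$ are pairwise coprime. Suppose that a geometric point $(\ell_i,h)$ of $\Omega$ has the same image as an arbitrary point $(\ell_i',h')$. Comparing the linear factors of multiplicity greater than $e$, we see that $\ell_i'=\ell_{\sigma(i)}$ for a permutation $\sigma$ with $a_i\le a_{\sigma(i)}$. So $\sigma$ is the identity and the two points coincide.

A tangent vector $(\dot\ell_i,\dot h)$ at a point of $\Omega$ is killed by $d\kappa$ precisely when $\sum a_i\dot\ell_i/\ell_i+\dot h/h$ is constant. Since the denominators are pairwise coprime and $a_i\ne0$ in $k$, each fraction is then constant, and the tangent vector is zero.

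It follows that $\Omega$ is the inverse image of an open subset of $\bP(S_d)$, and that $\kappa$ is a closed immersion of $\Omega$ into that subset. Let $Y\cong\Omega$ be its image. As ${\rm PGL}_2$ acts simply transitively on triples of distinct points of $\bP^1$, we have $\Omega\cong{\rm PGL}_2\times\Omega_1$. Here $\Omega_1$ is the fibre over $(\xi,\eta,\xi+\eta)$, that is, the variety of monic forms of degree $e$ coprime to $\xi\eta(\xi+\eta)$. Let $\pi$ be the projection to $\Omega_1$, followed by an affine-linear left inverse of $x\mapsto h_x$.
\end{proof}

\begin{lem}\label{tensor}
In the notation of Lemma \ref{forms}, let $X$ be a closed subscheme of $\bA^m$. There exist $r\ge1$, a $\GL_2$-submodule $K\subseteq S_d^{\otimes(r+1)}$ and a homogeneous polynomial $\Delta$ on $S_d$ with $\Delta\circ\zeta=1$, such that the following hold for every $k$-algebra $T$.
\begin{enumerate}
\item[\rm(1)] If $x\in X(T)$, then $\zeta(x)^{\otimes(r+1)}\in K\otimes T$.
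\item[\rm(2)] Let $z\in S_d\otimes T$ and $y\in S_d^{\otimes r}\otimes T$. Suppose that $y\otimes z\in K\otimes T$, and that $\lambda(z)$, $\Delta(z)$ and $\lambda^{\otimes r}(y)$ are units. Then $[z]\in Y(T)$ and $\pi([z])\in X(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y_X=\pi^{-1}(X)$ and let $\overline{Y}_X$ be its schematic closure in $\bP(S_d)$. Then $Y_X$ is an open subscheme of $\overline Y_X$, and the closed set $\overline Y_X\setminus Y_X$ does not meet $Y$. In the affine chart $\lambda=1$, it is therefore disjoint from the closed subvariety $\zeta(\bA^m)$. Choose a polynomial on this chart which vanishes on the former and equals $1$ on the latter. Let $\Delta$ be its homogenisation.

The homogeneous ideal $\mathfrak a\subseteq\Sym(S_d^*)$ of $\overline Y_X$ is $\GL_2$-stable. Choose $r\ge1$ so that $\mathfrak a_{r+1}$ defines the scheme $\overline Y_X$. Let $K$ be the annihilator of the kernel of
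\[
(S_d^*)^{\otimes(r+1)}\longrightarrow\Sym^{r+1}(S_d^*)/\mathfrak a_{r+1}.
\]
Then $K$ is a submodule consisting of symmetric tensors. Moreover, $z^{\otimes(r+1)}\in K\otimes T$ if and only if $\mathfrak a_{r+1}$ vanishes at $z$. This proves (1).

In (2), since $\lambda(z)$ is a unit, $z$ is the first vector of a basis of $S_d\otimes T$. In this basis, each nonzero coordinate of $y\otimes z$ has last index $1$. By symmetry, all its indices are $1$. Thus $y\otimes z=cz^{\otimes(r+1)}$, and applying $\lambda^{\otimes(r+1)}$ shows that $c$ is a unit. Hence $[z]\in\overline Y_X(T)$. As $\Delta(z)$ is a unit, $[z]\in Y_X(T)$.
\end{proof}

We now impose these bilinear equations by means of a homogeneous vector bundle. Fix $n\ge2$. Let $\cM$ be the variety of $(n+1)\times n$ matrices of rank $n$. The group $\GL_{n+1}\times\GL_n$ acts on it by $(\gamma,\delta)Z=\gamma Z\delta^{-1}$.

\begin{prop}\label{bundle}
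Let $A$ be a standard $k$-algebra. There exist a $(\GL_{n+1}\times\GL_n)$-equivariant vector bundle $\cV\to\cM$ and a $k$-algebra homomorphism $\phi\colon\Gamma(\cV,\cO_\cV)\to A$ such that $A$ is finitely generated over the image of $\phi$.
\end{prop}
\begin{proof}
Let $x=(x_1,\dots,x_m)$ generate $C$ over $k$. These generators embed $X=\Spec\overline C$ in $\bA^m$. We use the notation of Lemmas \ref{forms} and \ref{tensor} for this $X$.

\smallskip

\noi
{\bf Step 1.} {\it The bundle.} For an $(n+1)\times n$ matrix $Z$, set
\[
\begin{aligned}
\mu&=\wedge^{n-1}Z\in E:={\rm Hom}(\wedge^{n-1}k^n,\wedge^{n-1}k^{n+1}),\\
\nu&=\wedge^{n}Z\in E':={\rm Hom}(\wedge^{n}k^n,\wedge^{n}k^{n+1}).
\end{aligned}
\]
Their coordinates $\mu_i$ and $\nu_i$ are the minors of $Z$ of sizes $n-1$ and $n$. We number them as follows. The minor $\mu_1$ omits rows $1,3$ and column $2$, the minor $\mu_2$ omits rows $1,2$ and column $2$, and $\nu_1$ omits row $1$. Let $\pr\colon E\to k^2$ be the projection to the first two coordinates.

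Let $P_j=\Sym^j(E^*)$. For a $k$-algebra $T$ and a $T$-linear map $\rho\colon T^2\to E\otimes T$, substitution gives a map $\rho^*\colon P_j\otimes T\to S_j\otimes T$. We use the same symbol on tensor products. Define
\[
\widetilde K=\{\tau\in P_d^{\otimes(r+1)}\mid\rho^*\tau\in K\otimes T\text{ for all }T\text{ and }\rho\}.
\]
This is the kernel of a $\GL(E)$-equivariant map to $(S_d^{\otimes(r+1)}/K)\otimes k[{\rm Hom}(k^2,E)]$, so it is a $\GL(E)$-submodule. Since $\GL_2$ is schematically dense in the space of $2\times2$ matrices, $K$ is stable under all linear substitutions. Therefore $\pr^*K\subseteq\widetilde K$.

Consider the unknowns
\[
\begin{gathered}
H\in{\rm End}(E),\quad Q\in E\otimes P_2,\quad c\in k,\quad\sigma\in E'\otimes P_d,\quad y\in P_d^{\otimes r},\\
\tau\in E'\otimes\widetilde K,\quad\tau'\in E'\otimes P_d^{\otimes r}\otimes P_{d+1},
\end{gathered}
\]
and the equations
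\begin{align}
H\mu&=Q(\mu),\label{s1}\\
c\,\nu&=\sigma(\mu),\label{s2}\\
\nu\otimes y&=\tau(\mu)+\tau'(\mu).\label{s3}
\end{align}
On the right, the last tensor factor is evaluated at $\mu$. We write $Q_i,\sigma_i,\tau_i$ for the components with respect to the first factor.

The system is equivariant and is linear in the unknowns. On $\cM$ we have $\mu\ne0$, so $Q(\mu)$, $\sigma(\mu)$ and $\tau'(\mu)$ take arbitrary values. The system thus has maximal rank at every point of $\cM$, and its solutions form an equivariant vector bundle $\cV$. Let $B=\Gamma(\cV,\cO_\cV)$. This is a domain containing the entries of $Z$ and the coordinates of all the unknowns.

\smallskip

\noi
{\bf Step 2.} {\it The homomorphism.} Set $f_0=u^N$, $g_0=v^N$, $\mathfrak n=(f_0,g_0)C$ and $z_0=\zeta(x)\in S_d\otimes C$. Write $z_0(f_0,g_0)=f_0q_2-g_0q_1$ with $q_1,q_2\in\mathfrak n^{d-1}$, and let $q_0=\omega(f_0,g_0)^d$. Consider the block diagonal matrix over $C$
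\[
Z=\begin{pmatrix}0&q_0\\ f_0&q_1\\ g_0&q_2\end{pmatrix}\oplus I_{n-2}.
\]
Its minors satisfy
\begin{equation}\label{minors}
\begin{gathered}
\mu_1=f_0,\qquad\mu_2=g_0,\qquad\mu_i\in\mathfrak n^2\quad(i\ge3),\\
\nu_1=z_0(f_0,g_0),\qquad\nu_i\in\mathfrak n^{d+1}\quad(i\ge2).
\end{gathered}
\end{equation}
Up to sign, $f_0q_0$ and $g_0q_0$ occur among the $\nu_i$. By Lemma \ref{forms}(1), $\nu_1$ and $q_0$ have no common zero on $\Omega=\Spec C_u\cup\Spec C_v$. Hence $Z$ defines a morphism $\Omega\to\cM$.

We solve the system over $C$. Take $H={\rm diag}(0,0,1,\dots,1)$. By (\ref{minors}), we can solve (\ref{s1}) with quadratic forms $Q_i$ involving only the first two coordinates of $E$. Take $c=1$ and $\sigma_1=\pr^*z_0$, and use (\ref{minors}) to choose the other $\sigma_i$ so that (\ref{s2}) holds. By Lemma \ref{tensor}(1), there is $\tau_0\in K\otimes C$ with $\tau_0\equiv z_0^{\otimes(r+1)}\pmod{\mathfrak n}$. Take
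\[
y=(\pr^*z_0)^{\otimes r},\qquad\tau_1=\pr^*\tau_0,\qquad\tau_i=0\quad(i\ge2).
\]
All coordinates of $\nu\otimes y-\tau(\mu)$ then lie in $\mathfrak n^{d+1}$. So we can choose $\tau'$ satisfying (\ref{s3}).

This solution gives a morphism $\Omega\to\cV$. Let $\phi\colon B\to\Gamma(\Omega,\cO)=A$ be the induced map.

\smallskip

\noi
{\bf Step 3.} {\it Condition {\rm(I)} of Theorem \ref{crit}.} From now on, $\mu$, $\nu$ and the unknowns denote the universal ones, with coordinates in $B$. Their images under $\phi$ are the values chosen in Step 2. Set $f=\mu_1$ and $g=\mu_2$.

Write $Q_i(\mu)=\sum_{j\le l}Q_{ijl}\mu_j\mu_l$. Then (\ref{s1}) reads
\[
\sum_j\Bigl(H_{ij}-\sum_{l\ge j}Q_{ijl}\mu_l\Bigr)\mu_j=0 .
\]
The square matrix of coefficients with $i,j\ge3$ is sent by $\phi$ to the identity, so it is invertible over $B^\natural$. Hence every $\mu_j$ lies in $(f,g)B^\natural$.

The $\mu_j$ have no common zero on $\cV$. So $B=\bigcap_jB_{\mu_j}$, and the same equality holds for $B^\natural$. An element of $B^\natural_f\cap B^\natural_g$ is multiplied into $B^\natural$ by a power of $(f,g)$, and hence by a power of each $\mu_j$. It therefore lies in $B^\natural$. This proves (I).

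\smallskip

\noi
{\bf Step 4.} {\it Condition {\rm(II)} of Theorem \ref{crit}.} By Step 3, there is a $B^\natural$-linear map $\rho\colon(B^\natural)^2\to E\otimes B^\natural$ such that $\rho(f,g)=\mu$ and $\pr\circ\rho={\rm id}$. The element $c$ is a unit of $B^\natural$. Set
\[
z=c^{-1}\rho^*\sigma_1,\qquad y'=\rho^*y .
\]
Since $\pr\circ\phi(\rho)={\rm id}$, we have $\phi(z)=z_0$ and $\phi(y')=z_0^{\otimes r}$. In particular, $\lambda(z)$, $\Delta(z)$ and $\lambda^{\otimes r}(y')$ have image $1$, and so they are units of $B^\natural$.

By (\ref{s2}), $\nu_1=z(f,g)$. Applying $\rho^*$ to the first component of (\ref{s3}), we obtain
\[
(y'\otimes z-\rho^*\tau_1)(f,g)\equiv0\pmod{(f,g)^{d+1}},
\]
where again the last factor is evaluated. Set $T=B^\natural/(f,g)$. By Lemma \ref{pair}(2), $y'\otimes z$ and $\rho^*\tau_1$ have the same image over $T$. This image lies in $K\otimes T$ by the definition of $\widetilde K$.

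Lemma \ref{tensor}(2) now gives a point $\pi([z])\in X(T)$, that is, a homomorphism $\psi\colon\overline C\to T$. Its image in $X(\overline A)$ is $\pi([\zeta(x)])=x$. This proves (II), and the proposition follows from Theorem \ref{crit}.
\end{proof}

Let $\Aff_n=\Ga^n\rtimes\GL_n$ be the group of matrices $\left(\begin{smallmatrix}\delta&t\\0&1\end{smallmatrix}\right)\in\GL_{n+1}$. Theorem I is the case $n=2$ of the following result.

\begin{thm}\label{main}
Let $A$ be a Hilbert--Zariski algebra over a field $k$ and let $n\ge2$. There is a representation $V$ of $\Aff_n$, defined over the prime field, such that $A$ is a homomorphic image of $k[V]^{\Ga^n}$.
\end{thm}
\begin{proof}
By Lemma \ref{std}, we may assume that $k$ is a prime field and that $A$ is standard. Let $\cV$ and $\phi$ be as in Proposition \ref{bundle}, and set $W=\Ga^n$.

Let $Z_0\in\cM$ consist of the first $n$ columns of $I_{n+1}$. For $a=\left(\begin{smallmatrix}\delta&t\\0&1\end{smallmatrix}\right)$, the pair $(a,\delta)$ fixes $Z_0$. So the fibre $V_1$ of $\cV$ over $Z_0$ is a representation of $\Aff_n$. Let $V_0$ be the space of all square matrices of size $n+1$, and let $\Aff_n$ act linearly on $V=V_0\oplus V_1$ by
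\[
a(\gamma,w)=(\gamma a^{-1},aw).
\]
The map $\SL_{n+1}\to\cM$, $\gamma\mapsto\gamma Z_0$, is a $W$-torsor. Its base change to $\cV$ is the map $\SL_{n+1}\times V_1\to\cV$, $(\gamma,w)\mapsto(\gamma,1)w$. Restriction therefore gives a homomorphism
\begin{equation}\label{res}
k[V]^W\longrightarrow k[\SL_{n+1}\times V_1]^W=\Gamma(\cV,\cO_\cV).
\end{equation}
Let $b\in\Gamma(\cV,\cO_\cV)$. Then $b((\gamma,1)w)$ is a $W$-invariant function on $\GL_{n+1}\times V_1$. Multiplied by a large power of the $W$-invariant function $\det\gamma$, it becomes an element of $k[V]^W$ which restricts to $b$. Thus (\ref{res}) is surjective.

Composing with $\phi$, we see that $A$ is finitely generated over a homomorphic image of $k[V]^W$. We add one trivial summand to $V$ for each generator.
\end{proof}

\begin{cor}\label{dich}
Let $G$ be a linear algebraic group over a field $k$ of characteristic zero, with unipotent radical $U$. Then the following conditions are equivalent.
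\begin{enumerate}
\item[\rm(i)] Every Hilbert--Zariski algebra over $k$ is a homomorphic image of $k[V]^G$ for some representation $V$ of $G$.
\item[\rm(ii)] $k[V]^G$ is not finitely generated for some representation $V$ of $G$.
\item[\rm(iii)] $\dim U\ge2$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) $\Rightarrow$ (ii). By Example \ref{cat}(1) and (2) below, there is a Hilbert--Zariski algebra over $k$ which is not finitely generated.

\smallskip

(ii) $\Rightarrow$ (iii). If $\dim U\le1$, then $k[V]^U$ is finitely generated by Theorem \ref{known}(1). So is $k[V]^G$, because $G/U$ is linearly reductive.

\smallskip

(iii) $\Rightarrow$ (i). A nilpotent Lie algebra is generated by any lift of a basis of its abelianisation. Hence $W=U/[U,U]$ is a vector group of dimension $n\ge2$. By the Levi decomposition \cite{Mo}, $G/[U,U]=W\rtimes G_0$, where $G_0$ is linearly reductive and acts linearly on $W$. This gives a homomorphism $G\to\Aff_n$ which maps $U$ onto $\Ga^n$.

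Given $A$, let $V$ be as in Theorem \ref{main}, regarded as a representation of $G$. Embed $G_0$ in some $\SL_j$, and let $V'$ be the space of $j\times j$ matrices, with $G$ acting through $G_0$ by left multiplication. Then $G_0$ is a closed stable subvariety of $V'$. By linear reductivity, the map
\[
k[V\oplus V']^G=\bigl(k[V]^W\otimes k[V']\bigr)^{G_0}\longrightarrow\bigl(k[V]^W\otimes k[G_0]\bigr)^{G_0}
\]
is surjective. Evaluation at the identity of $G_0$ identifies the last ring with $k[V]^W$, which maps onto $A$.
\end{proof}

\begin{rem}
{\rm
(1) In Theorem I, ``homomorphic image'' cannot be strengthened to ``retract'' or replaced by ``subalgebra''. For instance, the coordinate ring of a smooth affine curve of positive genus does not embed in a polynomial ring.

\smallskip

(2) Condition (I) cannot be dropped from Theorem \ref{crit}. The inclusion $C\subseteq A$ always satisfies (II), while $A$ need not be finitely generated.

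\smallskip

(3) Our representations are very large. The method recovers the existence of a counterexample for $\Ga^2$, but not the small dimension in Theorem \ref{known}(2).
}
\end{rem}

\section{Examples}

We first indicate the range of rings to which Theorems I--III apply. We then use Theorem I to carry a pathology from an abelian variety to a linear representation.

\begin{ex}\label{sec}
Let $Y$ be a normal variety over $k$ and let $D_1,\dots,D_r$ be Weil divisors on $Y$. Then the rings
\[
\bigoplus_{a\in\bZ^r}H^0\bigl(Y,\cO_Y(\textstyle\sum a_iD_i)\bigr)\qquad\text{and}\qquad\displaystyle\bigoplus_{a\in\mathbb N^r}H^0\bigl(Y,\cO_Y(\textstyle\sum a_iD_i)\bigr)
\]
are Hilbert--Zariski algebras, and hence homomorphic images of rings of linear invariants of $\Ga^2$.
\end{ex}
\begin{proof}
The rings do not change if we replace $Y$ by its regular locus. They are then the rings of regular functions on a ${\mathbb G}_m^r$-torsor and on a vector bundle over $Y$, respectively.
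\end{proof}

\begin{ex}\label{cat}
Let $k$ be any field and let $\Lambda$ be the additive group of $\bZ[\sqrt2,\sqrt3]$. Let $\Lambda_+$ be the monoid consisting of $0$ and the totally positive elements, and let $D=k[\Lambda_+]$. Then the following hold.
\begin{enumerate}
\item[\rm(1)] $D$ is a homomorphic image of a Hilbert--Zariski algebra.
\item[\rm(2)] $D$ is not catenary.
\item[\rm(3)] There is a representation $V$ of $\Ga^2$ over $k$ such that $k[V]^{\Ga^2}$ is not catenary. There is also a locally trivial $\Ga$-action on an affine space over $k$ whose ring of invariants is not catenary, and in particular not finitely generated.
\end{enumerate}
\end{ex}
\begin{proof}
(1) Let $E$ be an elliptic curve over $k$ and let $Y=E^4$, identified with its dual by the product polarisation. There is an additive map $S\mapsto L_S$ from symmetric integer $4\times4$ matrices to ${\rm Pic}\,Y$ such that $L_S$ induces the endomorphism $S$ of $Y$. It is defined on a basis by pulling back $\cO_E(0)$ along the projections $p_i$ and the sums $p_i+p_j$ with $i<j$. We use two standard facts (see \cite[\S\S16, 17, 21]{Mum}). If $L_S$ has a nonzero section, then $S$ is positive semidefinite. If $S$ is positive definite, then $L_{3S}$ is generated by its sections.

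For $a\in\Lambda$, let $S(a)$ be the matrix of the form $(b,b')\mapsto{\rm Tr}(abb')$ in a fixed basis of $\Lambda$. Its signature is given by the signs of the four conjugates of $a$. By Example \ref{sec}, $\bigoplus_{a\in\Lambda}H^0(Y,L_{3S(a)})$ is a Hilbert--Zariski algebra. Evaluation of sections at $0\in Y$ maps it to the group algebra $k[\Lambda]$. By the two facts above, the image is $D$.

\smallskip

(2) Let $M$ be the maximal ideal of $D$ spanned by the nonconstant monomials. If $a$ is totally positive and $b\in\Lambda$, then $ja+b$ is totally positive for large $j$. Hence inverting one nonconstant monomial turns $D$ into $k[\Lambda]$, and $M$ is the only prime containing such a monomial. Thus $\Spec D\setminus\{M\}=\Spec k[\Lambda]$.

Let $\ell\colon\Lambda\to\bR$ be additive and positive on $\Lambda_+\setminus\{0\}$. The kernel $P_\ell$ of $D\to k[\ell(\Lambda)]$ is a prime of height $4-{\rm rank}\,\ell(\Lambda)$, properly contained in $M$. Taking $\ell={\rm Tr}$, we get a chain of primes of length four from $(0)$ to $M$.

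Let $\sigma_1,\dots,\sigma_4$ be the real embeddings of $\bQ(\sqrt2,\sqrt3)$, where $\sigma_1$ and $\sigma_2$ fix $\sqrt2$. Set $\beta=1+\sqrt2+\sqrt3$ and $\beta_i=\sigma_i(\beta)$. Then $\beta_1,\beta_2>0$ and $\beta_3\beta_4<0$. Now take $\ell(a)=\sigma_1(\beta a)+\sigma_2(\beta a)$. The group $\Gamma=\ell(\Lambda)\subseteq\bQ(\sqrt2)$ has rank two, so $P_\ell$ has height two.

Let $\gamma\in\Gamma$ be positive, with conjugate $\gamma'$. In the coordinates $a_i=\sigma_i(a)$, the equations
\[
\beta_1a_1+\beta_2a_2=\gamma,\qquad\beta_3a_3+\beta_4a_4=\gamma'
\]
define a rational affine plane in $\Lambda\otimes\bR$, namely a fibre of $a\mapsto{\rm Tr}_{\bQ(\sqrt2,\sqrt3)/\bQ(\sqrt2)}(\beta a)$. By the signs of the $\beta_i$, this plane meets the open positive orthant, and hence contains a rational point of it. So a positive multiple of $\gamma$ lies in $\ell(\Lambda_+)$.

It follows that $k[\Gamma_{\ge0}]$ is integral over $D/P_\ell$. The only prime of $k[\Gamma_{\ge0}]$ over $M/P_\ell$ is spanned by the nonconstant monomials, and its local ring is a valuation ring of rank one. By going-up, $M/P_\ell$ has height one. Thus there is a saturated chain of length three from $(0)$ to $M$, and $D$ is not catenary.

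\smallskip

(3) Homomorphic images of catenary rings are catenary. So the assertion follows from (1), (2) and Theorems \ref{main} and \ref{patch}.
\end{proof}

\section{Appendix}

The next result is a form of Newton's lemma, and its proof follows the method of Elkik \cite{E}. We include it because we need a version with no Noetherian hypothesis on $B$, in which the corrections stay in a given ideal. For $y\in B^s$, let $I(y)$ denote the ideal of $B$ generated by the values $F(y)$ with $F\in I$.

\begin{prop}\label{elkik}
Let $C=k[u,v][X_1,\dots,X_s]/I$, and suppose that $C_u$ and $C_v$ are smooth over $k[u,v]$. Then there is an integer $N\ge1$ with the following property. Let $B$ be a $k[u,v]$-algebra, $J$ an ideal of $B$ and $y\in B^s$. Assume that:
\begin{enumerate}
\item[\rm(I)] for every $j\ge1$, $u$ is a nonzerodivisor on $J/v^jJ$ and $v$ is a nonzerodivisor on $J/u^jJ$;
\item[\rm(II)] $I(y)\subseteq u^NJ+v^NJ$.
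\end{enumerate}
Then, for every $M$, there is $y'\in B^s$ with $y'\equiv y\pmod J$ and $I(y')\subseteq u^MJ+v^MJ$.
\end{prop}
\begin{proof}
By smoothness, the differential $(I/I^2)_u\to\bigoplus_iC_u\,dX_i$ has a left inverse. Clearing denominators, we obtain $c\ge0$ and $D_1,\dots,D_s\in I$ such that
\begin{equation}\label{jac}
\sum_i\frac{\partial F}{\partial X_i}D_i\equiv u^cF\pmod{I^2}\qquad\text{for all }F\in I.
\end{equation}
One exponent $c$ serves for all $F$, because both sides are linear in $F\in I/I^2$ and this module is finitely generated. After increasing $c$, there is a similar identity for $v$ with the same exponent. Set $N=2c+1$.

Suppose that $I(y)\subseteq u^aJ+v^bJ$ with $a,b\ge N$. By symmetry and induction, it suffices to find $y'\equiv y\pmod J$ with $I(y')\subseteq u^{a+1}J+v^bJ$.

Choose $\delta_i\in J$ with $D_i(y)\equiv u^a\delta_i\pmod{v^bJ}$, and set $y_i'=y_i-u^{a-c}\delta_i$. Let $F\in I$, and choose $\varepsilon\in J$ with $F(y)\equiv u^a\varepsilon\pmod{v^bJ}$. Since $I(y)^2\subseteq u^{2a}J+v^bJ$, evaluating (\ref{jac}) at $y$ gives
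\[
u^a\Bigl(\sum_i\frac{\partial F}{\partial X_i}(y)\,\delta_i-u^c\varepsilon\Bigr)\in u^{2a}J+v^bJ .
\]
By (I), we may cancel $u^a$ modulo $v^bJ$. Hence
\[
\sum_i\frac{\partial F}{\partial X_i}(y)\,\delta_i-u^c\varepsilon\in u^aJ+v^bJ .
\]
Modulo $u^{2a-2c}J+v^bJ$, Taylor's formula now gives
\[
F(y')\equiv F(y)-u^{a-c}\sum_i\frac{\partial F}{\partial X_i}(y)\,\delta_i\equiv u^a\varepsilon-u^a\varepsilon=0 .
\]
Since $2a-2c\ge a+1$, the point $y'$ has the required property.
\end{proof}

\end{document}
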